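\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ha}{\widehat}
\newcommand{\ti}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
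\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title[Fifth order KdV type equations below $H^{1/2}$]
{Gauge transform and well-posedness below $H^{1/2}$ for the periodic fifth order KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fifth order KdV type equations on the torus are locally well-posed in $H^s(\T)$ for $s>1/10$, with no condition on the coefficients or on the mean of the data. When the quadratic part of the nonlinearity is a multiple of $\p_x^3(u^2)$, uniqueness is unconditional for $s\ge1/6$. In the Hamiltonian case we obtain global well-posedness for all $s\ge0$, which is sharp for generic coefficients. The proof combines a Miura transform, a frequency dependent gauge transform and the normal form reduction.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the initial value problem
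\begin{equation}\label{eq}
\p_tu+\p_x^5u+\al\p_x(\p_xu)^2+\be\p_x(u\p_x^2u)+10\ga\p_x(u^3)=0,\qquad u(0)=\vp,
\end{equation}
for real valued functions on $\T=\R/2\pi\Z$, with $\al,\be,\ga\in\R$. The mean of $u$ is conserved. If $\al=\be/2$, the equation is Hamiltonian and smooth solutions also conserve the $L^2$ norm. For $(\al,\be,\ga)=(\pm5,\pm10,1)$ it belongs to the KdV hierarchy.

For the problem on the line we refer to \cite{BKV}, \cite{GKK} and \cite{KP}. On the torus, Kato and Tsugawa \cite{KT} proved unconditional local well-posedness for $s\ge1$. McConnell \cite{Mc} proved local well-posedness for $s>35/64$, and Shin \cite[Theorem B.1]{Shin} lowered this to $s>1/2$ for data with mean zero. For $\al=\be/2$, the Hamiltonian yields global solutions in $H^2$ (see \cite{Kw1} and \cite{KT}). A global result for $s\ge1$, based on the conservation laws of the integrable equation, is stated in \cite{Mc}. The space $L^2$ has been reached in two special cases. Kappeler and Molnar \cite{KM} treated the equation of the KdV hierarchy by means of Birkhoff coordinates, and Kwak \cite{Kw2} treated the case $\al=\be=0$, where there is no quadratic term.

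We prove the following three theorems.

\begin{thm}\label{thm1}
Let $\al,\be,\ga\in\R$, $s>1/10$ and $R>0$. There is $T>0$ such that the solution of \eqref{eq} exists on $[-T,T]$ for every $\vp\in C^\infty(\T)$ with $\|\vp\|_{H^s}<R$, and $\vp\mapsto u$ extends uniquely to a continuous map
\[
\{\vp\in H^s(\T):\|\vp\|_{H^s}<R\}\to C([-T,T]:H^s(\T)).
\]
\end{thm}

\begin{thm}\label{thm2}
Let $\al=\be$ and $s\ge1/6$. Then the function $u$ given by Theorem \ref{thm1} solves \eqref{eq} in the sense of distributions, and it is the only solution in $C([-T,T]:H^s(\T))$.
\end{thm}

\begin{thm}\label{thm3}
Let $\al=\be/2$.

(i) If $s\ge0$, the conclusion of Theorem \ref{thm1} holds for all $R>0$ and all $T>0$. In particular, \eqref{eq} is globally well-posed in $L^2(\T)$.

(ii) If $s<0$ and $\be^2\ne150\ga$, it fails for all $R>0$ and all $T>0$.
\end{thm}

\begin{rem}
Unconditional uniqueness below $H^1$ for $\al=\be$ was suggested in \cite[Remark 1.2]{KT}. The exponent $1/6$ is the smallest one for which $H^s\subset L^3$, that is, for which $u^3$ is always integrable. When $\al\ne\be$ and $s<1$, the term $(\p_xu)^2$ is not defined, and this is why Theorem \ref{thm1} is stated in terms of the solution map. We do not claim that $1/10$ is optimal.
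\end{rem}

Let us describe the difficulties and how we handle them. Put
\begin{equation}\label{const}
\de=\al-\frac\be2,\qquad c=\frac{\al-\be}5,\qquad c_0=30\ga-\frac{\be^2}5.
\end{equation}
The resonant cubic interactions shift the frequency of the $k$-th mode by
\begin{equation}\label{shift}
c_0k\|u\|_{L^2}^2+\frac45\de^2k\sum_j\frac{j^4\,|\ha u(j)|^2}{k^4+k^2j^2+j^4}+c_1k|\ha u(k)|^2,
\end{equation}
where $c_1$ is a real constant. The first term is removed by a translation, as in \cite{KT} and \cite{Mc}. The other two are unbounded in $k$ when $s<1/2$. For the modified KdV equation, Takaoka and Tsutsumi \cite{TT} observed that it is enough to control the variation of $k|\ha u(t,k)|^2$ in time (see also \cite{Kw2}, \cite{MPV} and \cite{NTT}). We follow this idea. In $L^2$ it requires a normal form whose remainder gains a whole derivative, while \eqref{eq} loses three. Moreover, every differentiation by parts in the manner of \cite{BIT} and \cite{Sha} reproduces the undefined term $(\p_xu)^2$.

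We proceed in three steps. First, we remove $(\p_xu)^2$ by Gardner's form of the Miura transform \cite{MGK}, with a coefficient adapted to \eqref{eq}. No integrability is needed for this. Second, we replace $\ha u(k)$ by a variant of
\[
\int_\T u\,\exp\Big(-ikx-\frac{i\be}{5k}\p_x^{-1}u\Big)dx.
\]
This is a frequency dependent analogue of Tao's gauge transform \cite{Tao}, and it removes the worst high-low interactions of all degrees at once. Third, the integrand satisfies an approximate local conservation law. This allows us to remove the remaining cubic and quartic terms by interaction functionals, in the spirit of \cite{IT} and \cite{PV}. The remainder is estimated by H\"older's inequality and an $L^4$ Strichartz estimate.

We close the introduction with some notations. We write $\av f=\frac1{2\pi}\int_0^{2\pi}f\,dx$ and $\ha f(k)=\av{e^{-ikx}f}$, and $\|f\|_q$ is the $L^q$ norm for the normalized measure. We put $\xi_{12}=\xi_1+\xi_2$ and so on, and $[m]_{sym}$ is the symmetrization of a multiplier $m$. The smooth Littlewood--Paley projections are $P_M$, $M=1,2,4,\dots$, and $L^q_TX=L^q([-T,T]:X)$. A function on $\T$ is called smooth if it belongs to $H^{10}$.

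\section{notations and preliminary lemmas}

We treat two cases at the same time:
\begin{itemize}
\item[(H)] $\de=0$ and $r=s_0=0$;
\item[(G)] $\al,\be,\ga$ are arbitrary and $1/10<r<s_0<1/8$.
\end{itemize}
Put $S=W^{r,4}(\T)$, so that $H^{3/8}\subset S$, and
\[
B_R=\{u\in L^2(\T;\C):\|u\|_2<R,\ \av u\in\R\}.
\]
Complex valued functions are allowed because we shall derive difference estimates from Cauchy's inequality. Let $N$ be a dyadic number which is large in terms of $R$, and put
\[
h=1/N,\qquad \p=h\p_x,\qquad D=-i\p,\qquad U=h^2u.
\]
Implicit constants may depend on $\al,\be,\ga,r,s_0,R$, but not on $h$. We denote by $\p^{-1}f$ the function with mean zero such that $\p\p^{-1}f=f-\av f$. Thus
\begin{equation}\label{prim}
\|\p^{-1}f\|_\infty\lesssim h^{-1}\|f\|_1.
\end{equation}
The norms $\ell^q$ are taken over $N\le k<2N$. We put $\e_0=h^2\|u\|_2$ and
\begin{align*}
&\ell=\ell^\infty,&&\varpi=1,&&\e=h^2\|u\|_S&&\text{in case (H)},\\
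&\ell=\ell^2,&&\varpi=(\log N)^4,&&\e=h^{2+r-1/8}\|u\|_S&&\text{in case (G)}.
\end{align*}
We often use $\e_0\lesssim\min\{h^2,\e\}$. The number $\e$ need not be small.

\subsection*{Multipliers}
Our multipliers are independent of $h$ unless stated otherwise. They depend on a parameter $\theta$ in a compact interval $I\subset(0,\infty)$, which we usually omit. Let $\cM_n$ be the set of functions on $I\times\R^n$ of the form
\[
m(\theta,\xi)=\int e^{i(\theta\eta_0+\xi_1\eta_1+\dots+\xi_n\eta_n)}d\nu(\eta),
\]
where $\nu$ is a complex measure with finite moments of all orders. This is an algebra. It is stable under differentiation and under substitution of linear functions of $(\theta,\xi)$ for the $\xi_j$. It contains the smooth functions of $\theta$ and the classical symbols of negative order in any subset of the variables. In particular it contains
\[
\frac1{1+i\xi_j},\qquad\frac{\xi_j}{1+i\xi_j},\qquad\frac{\xi_j}{1+|\xi|^2},\qquad\frac{1+|\xi|^2}{\theta^2+|\xi|^2}.
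\]
If $\Lambda(\theta,\xi)$ is linear, $\p_{\xi_1}\Lambda=1$, and $m\in\cM_n$ vanishes where $\Lambda=0$, then
\begin{equation}\label{had}
\frac m\Lambda=\int_0^1(\p_{\xi_1}m)(\theta,\xi_1-t\Lambda,\xi_2,\dots,\xi_n)\,dt\in\cM_n.
\end{equation}
We define
\begin{equation}\label{Tm}
\begin{split}
T_m(f_1,\dots,f_n)&=\sum_{k_1,\dots,k_n}m(\theta,hk_1,\dots,hk_n)\prod_j\ha f_j(k_j)e^{ik_jx}\\
&=\int e^{i\theta\eta_0}\prod_jf_j(x+h\eta_j)\,d\nu(\eta).
\end{split}
\end{equation}
The first line is also used for multipliers of polynomial growth. By the second line, $T_m$ obeys H\"older's inequality with the total mass of $\nu$ as the constant.

Write $\xi_+=\xi_1+\dots+\xi_n$ and
\[
\Sigma=\sum_j\xi_j^5,\qquad E=\frac{\xi_+^2+|\xi|^2}2,\qquad\Pi=\prod_j(1+i\xi_j).
\]
For $n=2,3$ we have the factorization
\begin{equation}\label{fact}
\Omega:=\xi_+^5-\Sigma=5\,\xi_+^{3-n}E\prod_j(\xi_+-\xi_j).
\end{equation}
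Let $\cS_n$ be the set of $m\in\cM_n$ which vanish for large $|\xi_+|$, and put
\[
\cS_n^*=\Big\{\frac m{(1+|\xi|^2)\Pi}:m\in\cS_n\Big\}.
\]
The \emph{resonant set} consists of the points where $\xi_+=\theta$ and $\xi_j=\theta$ for some $j$.

\begin{lem}\label{lem_div}
Let $n\in\{2,3\}$.

(i) If $b\in\cS_n^*$, then $\Sigma b\in\cS_n$ and $\xi_j^lb\in\cS_n$ for $0\le l\le3$.

(ii) If $m\in\cS_n$ is symmetric and vanishes on the resonant set, then
\[
m=(\theta^5-\Sigma)b+(\xi_+-\theta)d
\]
with symmetric $b\in\cS_n^*$ and $d\in\cS_n$.
\end{lem}

\begin{proof}
Multiplication by $\xi_+$ preserves $\cS_n$. Hence (i) follows from \eqref{fact} and from $\xi_j^2=\xi_j\xi_+-\sum_{j'\ne j}\xi_j\xi_{j'}$.

For (ii), restrict $m$ to $\xi_+=\theta$ and divide it successively by the linear forms $\theta-\xi_j$, using \eqref{had}. Each quotient still vanishes on the remaining hyperplanes, by continuity. Since
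\begin{equation}\label{gain}
\frac{1+i\xi_j}{\theta-\xi_j}=\frac{1+i\theta}{\theta-\xi_j}-i,
\end{equation}
we obtain $m'\in\cM_n$ such that $m=m'\prod_j(\theta-\xi_j)/\Pi$ on $\xi_+=\theta$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $I$ and put
\[
b=\frac{2\chi(\xi_+)m'}{5\theta^{3-n}(\theta^2+|\xi|^2)\Pi}\in\cS_n^*.
\]
By (i) and \eqref{fact}, $m-(\theta^5-\Sigma)b$ belongs to $\cS_n$ and vanishes on $\xi_+=\theta$. Apply \eqref{had} again and symmetrize.
\end{proof}

From now on $\chi\in C_c^\infty(\R)$ is real, even and equal to $1$ on $[-4,4]$.

\subsection*{Orders of magnitude}
Put $\|f\|_{(0)}=\|f\|_\infty$. For $1\le n\le4$ put $\|f\|_{(n)}=\|f\|_{4/n}$ in case (H), and
\[
\|f\|_{(n)}=\Big\|\Big(\frac1{2h}\int_{-h}^h|f(\cdot+x')|^{4/n}dx'\Big)^{n/4}\Big\|_{8/n}
\]
in case (G). These norms are translation invariant, and $\|fg\|_{(n+n')}\le\|f\|_{(n)}\|g\|_{(n')}$ for $n+n'\le4$. Moreover,
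\begin{equation}\label{bessel}
\|f\|_1+\|\ha f\|_\ell\lesssim\|f\|_{(4)}\le\min\{\|f\|_2,\|f\|_{(n)}\}.
\end{equation}
The bound for $\ha f$ in case (G) follows from Plancherel's theorem for $\chi(D)f$, since the kernel of $\chi(D)$ decays rapidly on the scale $h$. In case (G), Young's inequality gives $\|f\|_{(1)}\lesssim\min\{\|f\|_8,h^{-1/8}\|f\|_4\}$, and hence by Bernstein's inequality
\begin{equation}\label{amal}
\|f\|_{(1)}\lesssim\sum_M\min\{M,N\}^{1/8}M^{-r}\|f\|_S\lesssim h^{r-1/8}\|f\|_S.
\end{equation}

Many of our functions depend on the integer $k$ through $\theta$. For such a family $f=(f_k)$ and a norm $X$ on functions, $\|f\|_X$ will mean the infimum of $\int\|f^\eta\|_X\,d|\nu|(\eta)$ over the representations
\[
f_k=\int C_k(\eta)f^\eta\,d\nu(\eta),\qquad|C_k(\eta)|\le1,
\]
where $f^\eta$ is independent of $k$ and the $C_k(\eta)$ are constants. Formula \eqref{Tm} and Taylor's series provide such representations. With this convention, H\"older's and Bernstein's inequalities and \eqref{prim} remain true, and \eqref{bessel} holds for the diagonal sequence $\ha{f_k}(k)$.

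\begin{defn}
For $0\le n\le4$, we write $f\in\cO_n$ if $\|f\|_{(n)}\lesssim\e^n$. A sequence of numbers is $O(\rho)$ if its $\ell$ norm is $\lesssim\rho$.
\end{defn}

A product of elements of $\cO_{n_1},\dots,\cO_{n_j}$, or their image under $T_m$ with $m\in\cM_j$, belongs to $\cO_{n_1+\dots+n_j}$ if $n_1+\dots+n_j\le4$. If $\|f\|_\infty\lesssim\e^n$, then $f\in\cO_n$. If $f\in\cO_n$, then $\av f\in\cO_n$ and $\av{e^{-ikx}f}=O(\e^n)$.

The last lemma of this section is a variant of the $L^4$ estimate of Bourgain \cite{Bo}. Its point is that the forcing term may lose three derivatives. Put
\[
\|g\|_*=\sup_{k\in\Z}(1+|k|)^{s_0-3}|\ha g(k)|.
\]

\begin{lem}\label{lem_str}
Let $T\le1$, let $f\in C([-T,T]:H^{s_0})$ be real valued and put $g=(\p_t+\p_x^5)f$. Then
\begin{align}
\|f\|_{L^4_TL^4}^4&\lesssim\|f\|_{L^\infty_TL^2}^3\Big(\|f\|_{L^\infty_TL^2}+\int_{-T}^T\sup_k\frac{|\ha g(k)|}{(1+|k|)^3}\,dt\Big),\label{str1}\\
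\|f\|_{L^4_TS}&\lesssim\|f\|_{L^\infty_TH^{s_0}}+\int_{-T}^T\|g\|_*\,dt.\label{str2}
\end{align}
\end{lem}

\begin{proof}
By truncation, we may assume that $f$ is a trigonometric polynomial in $x$. In
\[
\av{f^4}=\sum_{k_1+\dots+k_4=0}\prod_j\ha f(k_j),
\]
the terms with $k_{12}k_{13}k_{23}=0$ contribute at most $3\|f\|_2^4$. For the other terms, \eqref{fact} and $k_{12}^2+k_{13}^2+k_{23}^2=\sum_{j=1}^4k_j^2$ give
\[
\Big|\sum_{j=1}^4k_j^5\Big|\gtrsim\max_j(1+|k_j|)^3\,\min\{|k_{12}k_{13}|,|k_{12}k_{23}|,|k_{13}k_{23}|\}.
\]
We integrate these terms by parts in time. By symmetry, both the boundary terms and the terms containing $g$ are controlled by
\[
\sum_{k_{12}k_{13}\ne0}\frac{|\ha f(k_1)\ha f(k_2)\ha f(k_3)|}{|k_{12}k_{13}|}
\le\|f\|_2\,\Big\||\ha f|*\frac{1_{k\ne0}}{|k|}\Big\|_{\ell^4(\Z)}^2\lesssim\|f\|_2^3.
\]
This proves \eqref{str1}, and also \eqref{str2} in case (H). In case (G), apply \eqref{str1} to $P_Mf$ and use $\sum_MM^{r-s_0}<\infty$.
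\end{proof}

\section{the Miura transform}

Write \eqref{eq} as $\p_tu=X(u)$. For a quantity $\Psi$ depending on a smooth $u\in B_R$, we put $\p_\tau\Psi=h^5d\Psi(u)[X(u)]$. Along a solution this is $h^5\p_t\Psi$. With $L=\p_\tau+\p^5$ we have
\begin{equation}\label{LU}
LU=-\p\Big\{5c(\p U)^2+\frac\be2\p^2(U^2)+10\ga U^3\Big\}=iT_Q(U,U)-10\ga\p(U^3),
\end{equation}
where $Q(\xi_1,\xi_2)=\xi_{12}(\frac\be2E+\de\xi_1\xi_2)$. We define $v$ and $p$ by
\begin{equation}\label{miura}
U=v+cp^2,\qquad p=(1+\p)^{-1}v=\int_0^\infty e^{-\eta}v(\cdot-h\eta)\,d\eta.
\end{equation}
Since $\|p\|_\infty\lesssim h^{-1/2}\|v\|_2$, the contraction principle gives a unique solution with $\|v\|_2\le2\e_0$. The map $u\mapsto v$ is holomorphic and injective, preserves smoothness, and commutes with translations and with complex conjugation. The product estimate $\|fg\|_Y\lesssim\|f\|_\infty\|g\|_Y+\|f\|_Y\|g\|_\infty$ for $Y=H^{s_0}$ and $Y=S$ yields
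\begin{equation}\label{vb}
\|p\|_\infty\lesssim h^{-1/2}\e_0\lesssim h^{3/2},\qquad\|v\|_Y\le2\|U\|_Y.
\end{equation}
It also yields, for two functions with $\|u\|_{H^{s_0}},\|u'\|_{H^{s_0}}<R$,
\begin{equation}\label{vlip}
\|p^2-p'^2\|_{H^{s_0}}\lesssim h^{3/2}\|U-U'\|_{H^{s_0}}.
\end{equation}
By \eqref{amal} and \eqref{vb}, $v\in\cO_1$ and $p\in\cO_0\cap\cO_1$. We write $T[m]=T_m(v,\dots,v)$.

\begin{lem}\label{lem_miura}
There are polynomials $\pi,\pi_0,\dots,\pi_3$ in $(p,v)$, independent of $h$ and without constant or linear terms, such that
\begin{equation}\label{Lv}
Lv=\cN(v):=\sum_{l=0}^3\p^l\pi_l+\sum_{n\ge1}\big(-2cp(1+\p)^{-1}\big)^n\pi.
\end{equation}
All of them have degree at most $3$ in $v$, and $\pi_2,\pi_3$ have degree at most $2$ in $v$.
\end{lem}

\begin{proof}
Write $p_l=\p^lp$ and $w=1+2cp$. We have
\begin{align*}
LU&=(\p+w)Lp+5c\,\p^3(p_1^2)-5c\,\p(p_2^2),\\
(\p U)^2&=p_2^2+\p(wp_1^2)-2cp_1^3+w^2p_1^2.
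\end{align*}
The terms $p_2^2$ cancel in \eqref{LU}, and we get
\begin{equation}\label{Lp}
\begin{split}
(\p+w)Lp={}&-\p^3\Big(5cp_1^2+\frac\be2U^2\Big)-5c\,\p^2(wp_1^2)\\
&-\p\big(5cw^2p_1^2-10c^2p_1^3+10\ga U^3\big).
\end{split}
\end{equation}
Let $\mathcal P_{n,l}$ be the span of the expressions $\p^{l'}(p^ap_1^b)$ with $l'\le l$, $a+b\ge2$ and $l'+a+2b\le n$. Since $U=p_1+p+cp^2$, the right-hand side of \eqref{Lp} is in $\mathcal P_{7,3}$. For $f=p^ap_1^b$, the identities
\begin{gather*}
p\,\p f=\p(pf)-p_1f,\qquad p\,\p^2f=\p^2(pf)-2\p(p_1f)+p_2f,\\
(b+1)p_2f=\p(p^ap_1^{b+1})-ap^{a-1}p_1^{b+2}
\end{gather*}
show that $w\mathcal P_{6,l}\subset\mathcal P_{7,l}$ for $l\le2$. Therefore
\[
\mathcal P_{7,l}\subset(\p+w)\mathcal P_{6,l-1}+\mathcal P_{7,l-1}\qquad(l=1,2,3).
\]
Hence $Lp=f_0+(\p+w)^{-1}\pi$ with $f_0\in\mathcal P_{6,2}$ and $\pi\in\mathcal P_{7,0}$. We apply $1+\p$, expand $(1+\p)(\p+w)^{-1}$ in a Neumann series and substitute $p_1=v-p$. The bounds on the degrees follow from $l'+2b\le7$.
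\end{proof}

We write $\cN=\sum_{l\le3}\p^l\cN_l$, where $\cN_0$ contains $\pi_0$ and the series. By the lemma,
\begin{equation}\label{Nl}
\cN_2,\cN_3\in\cO_2,\qquad\cN_0,\cN_1\in\cO_2+\cO_3.
\end{equation}
Sorting the terms by their total degree, we also obtain
\begin{equation}\label{exp}
Lv=iT[q_2]+iT[q_3]+\sum_{l\le3}\p^l\cE_l,\qquad\cE_l\in\cO_3\cap\cO_4,
\end{equation}
with $\|\cE_l\|_1\lesssim\|v\|_3^3\le\|v\|_2\|v\|_4^2\lesssim h^2\e^2$. Here $q_n$ is symmetric and belongs to $\sum_{l\le3}\xi_+^l\cM_n$. Comparison of the quadratic terms in \eqref{LU} and \eqref{miura} gives
\begin{equation}\label{q2}
q_2=Q-c\,\Omega/\Pi.
\end{equation}
Since $\p_\tau\av U=0$, we have $\av{Lv}=-2c\av{p\,Lp}$. Its cubic part gives
\begin{equation}\label{q3}
q_3=-2c\big[(1+\xi_1^2)^{-1}q_2(\xi_2,\xi_3)\big]_{sym}\qquad\text{on }\xi_{123}=0.
\end{equation}
These identities hold first at the points of $(h\Z)^n$ for all small dyadic $h$, and then everywhere by continuity.

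\section{the normal form reduction}

This section and the next one are devoted to the following proposition. For a quantity $\Psi(u)$ we put $\Psi^*(u)=\overline{\Psi(\bar u)}$.

\begin{prop}\label{prop_NF}
For all $k\ge N_0(R)$ there are continuous functions $F_k:B_R\to\C$ with the following properties. Put $Z_k=\ha u(k)+F_k(u)$ and
\begin{equation}\label{omega}
\omega_k=\nu_k(\av u)+k\sum_{j\in\Z}\Big(c_0+\frac{4\de^2j^4}{5(k^4+k^2j^2+j^4)}\Big)\ha u(j)\ha u(-j)+c_1kZ_kZ_k^*,
\end{equation}
where $c_1$ is a real constant and $\nu_k$ is a continuous real function with $\nu_k(0)=k^5$. For smooth $u$ put $G_k=dZ_k(u)[X(u)]+i\omega_kZ_k$.

(i) $F_k$ is holomorphic on each set $\{\av u=\mu\}$, and $F_k(u(\cdot+x_0))=e^{ikx_0}F_k(u)$. The same holds for $G_k$ on smooth functions, and $G_k$ is continuous in the $H^{10}$ topology.

(ii) $\|F(u)\|_\ell\lesssim N^{-1}\|u\|_2^2$ and $\|G(u)\|_\ell\lesssim N^{r-1}\|u\|_S^4$.

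(iii) If $\al=\be$ and $\av f=0$, then $|dZ_k(u)[f]|\le C_k(1+\|u\|_4^2)\|f\|_{H^{-3}}$.
\end{prop}

We begin with the gauge transform. Let $u\in B_R$ be smooth and $\mu=\av u$. Define $\vartheta(\xi)$, close to $\xi\in[1/2,3]$, by
\[
\vartheta+h^2\mu\la(\vartheta)=\xi,\qquad\la(\xi):=\frac\be{5\xi}.
\]
The function $\vartheta(\xi)-\xi$ and its derivatives are $\lesssim h^2|\mu|\le\e_0$. For $2/3\le hk\le5/2$ we put $\theta=\vartheta(hk)\in I=[1/2,3]$, $\la=\la(\theta)$ and
\[
W=\p^{-1}\chi(D)v,\qquad\psi=e^{-ikx-i\la W},\qquad\cL=\p_\tau+i\theta^5.
\]
Since $\av v=h^2\mu-c\av{p^2}$, the choice of $\theta$ gives
\begin{equation}\label{dpsi}
\p\psi=-i(\theta+\la V)\psi,\qquad V:=\chi(D)v+c\av{p^2}\in\cO_1.
\end{equation}
By \eqref{prim}, $\|W\|_\infty\lesssim h^{-1}\e_0\lesssim h$. Hence $W,e^{\pm i\la W}\in\cO_0$ and $W^2,\p W\in\cO_1$. In particular $\av{\psi f}=O(\e^n)$ for $f\in\cO_n$.

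The multiplier $q_2$ vanishes on $\xi_{12}=0$, so that $\chi(\xi_{12})q_2/\xi_{12}\in\cS_2$. Put $w_2=T[\chi(\xi_{12})q_2/\xi_{12}]$, $w_3=T[\chi(\xi_{123})q_3]$ and $w_4=\chi(D)\sum_l\p^l\cE_l$. By \eqref{exp} and \eqref{prim},
\begin{equation}\label{dW}
\p_\tau W=-\p^4\chi(D)v+w_2-\av{w_2}+\p^{-1}(iw_3+w_4)\in\cO_1+\cO_2.
\end{equation}
Fix a real $\phi\in C_c^\infty((1/4,4))$ equal to $1$ on $I$, and put
\[
d_1(\xi)=\phi(\xi)\frac{\xi^5-\theta^5}{\xi-\theta}.
\]

\begin{lem}\label{lem_gauge}
There are $b_2\in\cS_2^*$, $d_2\in\cS_2$ and $m_3\in\cS_3$ such that
\[
a=\phi(D)v+T[b_2],\qquad\ti a=T[d_1]+T[d_2],\qquad y=\psi a,\qquad J=\psi\ti a
\]
satisfy $\cL y+\p J=\psi\cR$, where $\cR\in\cO_3+\cO_4$ and
\begin{equation}\label{R}
\cR=T[m_3]+i\la\av{w_2}a-i\la c\av{p^2}\ti a+\la a\,\p^{-1}w_3+\cO_4.
\end{equation}
Moreover, $f=a$ and $f=\ti a$ satisfy
\begin{equation}\label{ab}
f\in\cO_1,\qquad\|f\|_2\lesssim\e_0,\qquad\|f\|_\infty\lesssim h^{3/2},\qquad\|f\|_4\lesssim h^{2+r}\|u\|_S.
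\end{equation}
\end{lem}

\begin{proof}
For $m\in\cS_2$, Bernstein's inequality gives $\|T[m]\|_\infty\lesssim h^{-1}\e_0^2\lesssim h\e_0$. Since $\phi$ is supported away from the origin, \eqref{ab} holds for any choice of $b_2$ and $d_2$. By \eqref{dpsi},
\[
\cR=\cL a-i\la(\p_\tau W)a+(\p-i\theta)\ti a-i\la V\ti a.
\]
For symmetric $b\in\cS_2^*$, Lemma \ref{lem_div} (i) and \eqref{exp} give
\begin{equation}\label{dT2}
\p_\tau T[b]=-iT[\Sigma b]+2iT[b(\xi_1,\xi_{23})q_2(\xi_2,\xi_3)]+\cO_4,
\end{equation}
and the cubic multiplier is in $\cS_3$. We insert \eqref{exp}, \eqref{dW} and \eqref{dT2} into $\cR$. The linear terms cancel by the definition of $d_1$. The quadratic terms are $iT[m_2+(\theta^5-\Sigma)b_2+(\xi_{12}-\theta)d_2]$, where
\[
m_2=\phi(\xi_{12})q_2+\la\big[\chi(\xi_1)\big(\xi_1^4\phi(\xi_2)-d_1(\xi_2)\big)\big]_{sym}\in\cS_2.
\]
The resonant set consists of $(0,\theta)$ and $(\theta,0)$, and
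\[
m_2(0,\theta)=\frac\be2\theta^3-\frac52\la\theta^4=0.
\]
By Lemma \ref{lem_div} (ii), we can choose $b_2$ and $d_2$ so that the quadratic terms vanish. The remaining terms are those displayed in \eqref{R}, products belonging to $\cO_4$, and $-i\la a\,\p^{-1}w_4$. Finally, $\|a\,\p^{-1}w_n\|_\infty\lesssim h^{1/2}\e^n$ for $n=3,4$, by \eqref{prim} and \eqref{ab}.
\end{proof}

Put
\[
z=z_k=\av y,\qquad\cB(f)=\av{y\,\p^{-1}f}.
\]
By \eqref{prim}, \eqref{bessel} and \eqref{ab},
\begin{equation}\label{Bb}
z=O(\e_0),\qquad\cB(f)=O(h\|f\|_1).
\end{equation}
We have $d_1-5\theta^4\phi=i(\xi-\theta)d$ with $d\in\cS_1$, and $\av{\psi(\p-i\theta)T[d]}=i\la\av{\psi VT[d]}$ by \eqref{dpsi}. Thus
\begin{equation}\label{meanJ}
\av J=5\theta^4z+O(\e^2).
\end{equation}

\begin{lem}\label{lem_int}
Assume that $\p_\tau\rho+\p\sigma=f$ and $\|\rho\|_1\lesssim\e_0^2$. Then $\cB(\rho)=O(\e_0^2)$ and
\[
\cL\cB(\rho)=\av{J\rho-y\sigma}-\av J\av\rho+z\av\sigma+\cB(f)+O(\e^4).
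\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{Bb}. By Lemma \ref{lem_gauge},
\[
\cL\cB(\rho)=\av{(\psi\cR-\p J)\p^{-1}\rho}-\av{y(\sigma-\av\sigma)}+\cB(f).
\]
We integrate the term with $J$ by parts. Since $\|\p^{-1}\rho\|_\infty\lesssim\e_0\lesssim\min\{1,\e\}$, we have $\cR\,\p^{-1}\rho\in\cO_4$.
\end{proof}

From now on $N\le k<2N$, so that we may take $I=[3/4,9/4]$ for all new multipliers.

\begin{defn}
We write $f\equiv g$ if $f-g=\cL Y+O(\varpi\e^4)$ with $Y=O(\varpi\e_0^2)$. A symmetric $m\in\cS_3$ is \emph{admissible} if
\[
m=[g(\xi_1)q_2(\xi_2,\xi_3)]_{sym}\qquad\text{on }\xi_{123}=0
\]
for some $C^\infty$ function $g(\theta,\xi)$ which is even in $\xi$. A \emph{reduced term} is a sum
\[
z\av{T[\Gamma]}+\Gamma_0(\theta)z^2z^*+\cB(T[m]),
\]
where $\Gamma\in\cS_2$, $\Gamma_0\in C^\infty(I)$ and $m$ is admissible.
\end{defn}

By \eqref{R}, \eqref{meanJ} and \eqref{q3},
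\begin{equation}\label{Lz}
\cL z=\av{\psi T[m_3]}+\text{(a reduced term)}+O(\e^4).
\end{equation}

\begin{lem}\label{lem_cubic}
For every $m\in\cS_3$, $\av{\psi T[m]}$ is equivalent to a reduced term.
\end{lem}

\begin{proof}
We may assume that $m$ is symmetric. The resonant set consists of the points $(\xi,-\xi,\theta)$ and their permutations.

(I) Suppose that $m$ vanishes on the resonant set, and take $b$ and $d$ from Lemma \ref{lem_div} (ii). Then
\begin{align*}
&\cL(\psi T[b])+\p(\psi T[d])\\
&\qquad=\psi\big\{iT[m]+3T_b(v,v,Lv)-i\la(\p_\tau W)T[b]-i\la VT[d]\big\}.
\end{align*}
The last three terms in the braces are in $\cO_4$. Indeed, $T_b(v,v,\p^l\cN_l)$ has the form $T_{m'}(v,v,\cN_l)$ for $l=2,3$ and the form $T_{m'}(p,p,\cN_l)$ for $l=0,1$, with $m'\in\cM_3$. So \eqref{Nl} applies. Also $T[b]$ has the form $T_{m'}(p,p,p)$. Hence it lies in $\cO_2\cap\cO_3$, so that \eqref{dW} applies, and $\|T[b]\|_2\lesssim\e_0^2$. We take the mean of the identity, first as it stands and then after multiplication by $W$. With $Y=-i\av{\psi T[b]}$ and $Y=-i\av{\psi WT[b]}$ respectively, we obtain
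\begin{equation}\label{nonres}
\av{\psi T[m]}\equiv0,\qquad\av{\psi WT[m]}\equiv0.
\end{equation}

(II) Suppose only that $m(\theta,\theta,-\theta)=0$. The even function $m(\xi,-\xi,\theta)$ vanishes at $\xi=\pm\theta$. By \eqref{had} and \eqref{gain},
\[
g_0(\xi)=\frac{3m(\xi,-\xi,\theta)}{5(\theta^4-\xi^4)}(1+\xi^2)(1+2\xi^2)\in\cM_1.
\]
Put
\[
g=\frac{\chi(\xi_{12})[g_0(\xi_1)]_{sym}}{(1+|\xi|^2)\Pi}\in\cS_2^*,\qquad\rho=T[g],\qquad\sigma=T[g\Sigma/\xi_{12}].
\]
By \eqref{dT2}, $\p_\tau\rho+\p\sigma=T[m']+\cO_4$, and $m'$ is admissible since $g(\xi,-\xi)$ is even. By Lemma \ref{lem_int}, \eqref{Bb} and \eqref{meanJ}, $\av{J\rho-y\sigma}$ is equivalent to a reduced term. On the other hand, $\av{J\rho-y\sigma}=\av{\psi T[m_g]}+O(\e^4)$, where
\[
m_g=g(\xi_1,\xi_2)\Big(d_1(\xi_3)-\phi(\xi_3)\frac{\xi_1^5+\xi_2^5}{\xi_{12}}\Big).
\]
On $\xi_{123}=\theta$ we have $m_g=5g(\xi_1,\xi_2)\phi(\xi_3)\xi_{13}\xi_{23}E$ by \eqref{fact}. Hence
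\[
[m_g]_{sym}(\xi,-\xi,\theta)=\frac53(\theta^4-\xi^4)g(\xi,-\xi)=m(\xi,-\xi,\theta),
\]
and (I) applies to $m-[m_g]_{sym}$.

(III) By (II), it remains to prove the lemma for one multiplier whose symmetrization does not vanish at $(\theta,\theta,-\theta)$ for any $\theta\in I$. Fix a real $\phi_1\in C_c^\infty((2/3,5/2))$ equal to $1$ on $I$ and put
\[
\zeta=\sum_j\phi_1(hj)z_je^{ijx}.
\]
We claim that $\|\zeta\|_2\lesssim\e_0$, $\zeta\in\cO_1$ and
\begin{equation}\label{zeta}
\zeta=\phi_1(D)v-iW(\la\phi_1)(D)v+\cO_2,
\end{equation}
where $\la\phi_1$ denotes the function $\la(\xi)\phi_1(\xi)$. To see this, expand $e^{-i\la W}$ in the definition of $z_j$ and use \eqref{Tm} for $T[b_2]$. The $n$-th term then involves the Fourier multiplier $\phi_1(\xi)\la(\vartheta(\xi))^ne^{i\eta_0\vartheta(\xi)}$, whose kernel has $L^1$ norm at most $C^{n+1}(1+|\eta_0|)$. This gives the first two claims. It also shows that the terms with $n\ge2$, and those containing $b_2$, sum to an element of $\cO_2$. In the term with $n=1$ we replace $\vartheta(\xi)$ by $\xi$ and commute $W$ with the multiplier. The errors are in $\cO_2$, because $\vartheta(\xi)-\xi$ is of size $\e_0$ and $\|W(\cdot+h\eta)-W\|_{(1)}\lesssim|\eta|\e$. This proves \eqref{zeta}.

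Let $n\in\{2,3\}$ and $\Phi=\phi_1(\xi_1)\cdots\phi_1(\xi_{n-1})\phi_1(-\xi_n)$. Since $\la(\xi)$ is odd and $W^2\in\cO_1$, \eqref{zeta} implies, for any $C^\infty$ multiplier $\kappa$,
\begin{equation}\label{dress}
T_\kappa(\zeta,\dots,\zeta,\zeta^*)=T[\kappa\Phi]-iWT\Big[\kappa\Phi\sum_j\la(\xi_j)\Big]+\cO_{n+1}.
\end{equation}
For $n=2$ the last multiplier is divisible by $\xi_{12}$. An integration by parts then shows
\begin{equation}\label{dress2}
\av{T_\kappa(\zeta,\zeta^*)}=\av{T[\kappa\Phi]}+\cO_3.
\end{equation}
For $n=3$ we use $e^{-ikx}=\psi(1+i\la W+W^2\cO_0)$. The function $\la(\theta)-\sum_j\la(\xi_j)$ vanishes on the resonant set. Thus \eqref{dress} and \eqref{nonres} give
\begin{equation}\label{dress3}
\av{e^{-ikx}T_\kappa(\zeta,\zeta,\zeta^*)}\equiv\av{\psi T[\kappa\Phi]}.
\end{equation}

Now put
\[
Y=\sum_{n,n'\ne0}\frac{\ha\zeta(k+n)\,\ha\zeta(k+n')\,\ha{\zeta^*}(-k-n-n')}{h^2nn'}.
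\]
Consider a sum of this form with three sequences supported in $|j|\le3N$. Its $\ell$ norm is at most $C\varpi h^{-2}$ times the supremum of any one of the sequences times the $\ell^2(\Z)$ norms of the other two. This follows from the Schwarz inequality in one of the variables $n,n'$ and Young's inequality in the other. Since $h^{-2}\e_0^2\lesssim\e_0$, we get $Y=O(\varpi\e_0^2)$.

Put $\Theta=\vartheta^5$. Lemma \ref{lem_gauge} gives $|\p_\tau z_j+i\Theta(hj)z_j|\lesssim\e^3+\e^4$. By the preceding bound, these errors contribute $O(\varpi\e_0(\e^3+\e^4))=O(\varpi\e^4)$ to $\cL Y$. The rest of $\cL Y$ is the sum in which $1/(h^2nn')$ is replaced by
\begin{align*}
&i\,\frac{\Theta(hk)-\Theta(hk+hn)-\Theta(hk+hn')+\Theta(hk+hn+hn')}{h^2nn'}\\
&\qquad=i\int_0^1\!\!\int_0^1\Theta''(hk+t_1hn+t_2hn')\,dt_1dt_2.
\end{align*}
With $\xi_1=h(k+n)$ and $\xi_2=h(k+n')$, the double integral equals
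\[
\kappa(\xi_1,\xi_2)=20\int_0^1\!\!\int_0^1\big(\theta+t_1(\xi_1-\theta)+t_2(\xi_2-\theta)\big)^3dt_1dt_2
\]
up to a function of $(hk,\xi_1,\xi_2)$ which is $\lesssim\e_0$ together with its derivatives. This function contributes $O(\e^4)$. Adding and subtracting the terms with $nn'=0$, we find
\begin{align*}
\cL Y={}&i\av{e^{-ikx}T_\kappa(\zeta,\zeta,\zeta^*)}-2iz\av{T_{\kappa(\theta,\xi_1)}(\zeta,\zeta^*)}\\
&+20i\theta^3z^2z^*+O(\varpi\e^4).
\end{align*}
By \eqref{dress2} and \eqref{dress3}, $\av{\psi T[\kappa\Phi]}$ is equivalent to a reduced term. Since $[\kappa\Phi]_{sym}(\theta,\theta,-\theta)=20\theta^3/3\ne0$, the proof is complete.
\end{proof}

\section{cancellation properties}

Two questions remain about the reduced terms. The bound \eqref{Bb} for the quartic term $\cB(T[m])$ misses what we need by one derivative. In addition, the coefficients of the cubic resonant terms must be shown to give a real frequency. We begin with the quartic term.

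\begin{prop}\label{prop_quartic}
If $m$ is admissible, then $\cB(T[m])\equiv0$.
\end{prop}

\begin{proof}
(I) On the plane $\xi_{123}=0$ we have $E(\xi_2,\xi_3)=E(\xi_1,\xi_2,\xi_3)=|\xi|^2/2$ and $\Sigma=5\xi_1\xi_2\xi_3E$. By \eqref{q2},
\[
q_2(\xi_2,\xi_3)=-\frac\be2\xi_1E-\de\xi_1\xi_2\xi_3+\frac{c\,\Sigma}{(1+i\xi_2)(1+i\xi_3)}
\]
there. If $g$ is even, then $\sum_j\xi_jg(\xi_j)$ vanishes on the three lines $\xi_j=0$ of this plane. Hence $m=\Sigma\,m_1+\de\xi_1\xi_2\xi_3m_2$ on the plane, with $C^\infty$ functions $m_1,m_2$. By \eqref{had}, as in the proof of Lemma \ref{lem_div}, we also have $m=\xi_1\xi_2\xi_3m'/\Pi$ on the plane, with $m'\in\cM_3$. Take $\chi_1\in C_c^\infty(\R^3)$ equal to $1$ near the origin and put
\[
b=\chi_1m_1+\frac{\chi(\xi_{123})(1-\chi_1)m'}{\frac52|\xi|^2\Pi}\in\cS_3^*,\qquad m_0=\chi_1m_2.
\]
Then, by \eqref{had},
\begin{equation}\label{dec}
m=\Sigma b+\xi_{123}d+\de\xi_1\xi_2\xi_3m_0
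\end{equation}
with $d\in\cS_3$. We may assume that $b,d,m_0$ are symmetric. As in (I) of the proof of Lemma \ref{lem_cubic},
\[
\p_\tau T[b]-\p T[d]=-iT[\Sigma b+\xi_{123}d]+\cO_4.
\]
Lemma \ref{lem_int} and \eqref{Bb} give $\cB(T[\Sigma b+\xi_{123}d])\equiv0$. This finishes the proof in case (H).

(II) In case (G) we have to treat the last term of \eqref{dec}. Since $m_0$ has compact support, $T[\xi_1\xi_2\xi_3m_0]$ is a sum of at most $C\varpi$ pieces
\[
f=P_{M_0}T_{\xi_1\xi_2\xi_3m_0}(v_1,v_2,v_3),\qquad v_j=P_{M_j}v,\qquad M_0,\dots,M_3\lesssim N.
\]
We may assume $M_1\ge M_2\ge M_3$. Put $K=h^{8+r}(M_1M_2M_3)^{-r}\|u\|_S^4$. Since $r<1/6$,
\begin{equation}\label{K}
\Big(\frac{M_2M_3}{M_1}\Big)^{1/2}K\lesssim h^{8+r}N^{1/2-3r}\|u\|_S^4=\e^4.
\end{equation}

Suppose first that $M_0\ge h^4M_1^3M_2M_3$. By \eqref{ab} and Bernstein's inequality from $L^{4/3}$ to $L^4$,
\[
\|\cB(f)\|_\ell\lesssim\|a\|_4\|\p^{-1}f\|_4\lesssim h^2M_0^{-1/2}M_1M_2M_3K\lesssim\e^4.
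\]

Suppose next that $M_0<h^4M_1^3M_2M_3$. Then $M_1\ge N^{4/5}$. On the relevant frequencies, $1/E$ agrees with the Fourier transform of a measure of total mass $\lesssim(hM_1)^{-2}\le h^{-2/5}$. Put $e_2=\xi_1\xi_2+\xi_2\xi_3+\xi_1\xi_3$ and
\[
\rho=P_{M_0}T_{m_0/(5E)}(v_1,v_2,v_3),\qquad\sigma=\p^4\rho-P_{M_0}T_{e_2m_0}(v_1,v_2,v_3).
\]
By \eqref{fact}, $\Sigma=\xi_{123}^5-5E(\xi_{123}e_2-\xi_1\xi_2\xi_3)$. Hence $\p_\tau\rho+\p\sigma=-if+f'$, where $f'$ is the sum of the three terms obtained from $\rho$ by replacing one $v_j$ by $Lv_j$. We have $\|v_j\|_\infty\lesssim h^{3/2}$ and $Lv_j\in\cO_2+\cO_3$. Thus $\|\rho\|_1\lesssim\e_0^2$ and $\|f'\|_1\lesssim h^{-2/5}\e^4$, so that $\cB(f')=O(\e^4)$ by \eqref{Bb}. Moreover, by \eqref{K},
\[
(\|a\|_4+\|\ti a\|_4)(\|\rho\|_4+\|\sigma\|_4)\lesssim M_0^{1/2}(hM_1)^{-2}K\lesssim\e^4.
\]
Lemma \ref{lem_int} now gives $\cB(f)=i\cL\cB(\rho)+O(\e^4)$ with $\cB(\rho)=O(\e_0^2)$. We sum over the pieces.
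\end{proof}

The resonant coefficients do not depend on the cutoff functions used above. This allows us to compute them directly from \eqref{eq}.

\begin{proof}[Proof of Proposition \ref{prop_NF}]
By \eqref{Lz}, Lemma \ref{lem_cubic} and Proposition \ref{prop_quartic},
\[
\cL(z-Y)=z\av{T[\Gamma]}+\Gamma_0(\theta)z^2z^*+O(\varpi\e^4),\qquad Y=O(\varpi\e_0^2).
\]
On the right-hand side we may replace $z$ by $z-Y$, $v$ by $U$ and $\theta$ by $hk$, at the cost of $O(\varpi\e^4)$. Put $Z_k=h^{-2}(z-Y)$ and $\nu_k=h^{-5}\theta^5$. In case (H) we have $h^{-7}\varpi\e^4=N^{-1}\|u\|_S^4$. In case (G), the assumption $r>1/10$ gives
\[
h^{-7}\varpi\e^4=(\log N)^4N^{-1/2-4r}\|u\|_S^4\lesssim N^{r-1}\|u\|_S^4.
\]
Therefore
\begin{equation}\label{pre}
dZ_k[X]+i\ti\omega_kZ_k=O(N^{r-1}\|u\|_S^4),
\end{equation}
where
\[
\ti\omega_k=\nu_k+N\sum_j\Gamma_1(hk,hj)\ha u(j)\ha u(-j)+N\Gamma_2(hk)Z_kZ_k^*.
\]
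The functions $\Gamma_1,\Gamma_2$ are continuous and independent of $h$, and we may take $\Gamma_1$ even in its second variable. The bound for $F$ follows from
\[
z-\ha U(k)=\big\langle e^{-ikx}\big\{(e^{-i\la W}-1)a+T[b_2]-cp^2\big\}\big\rangle=O(h^{-1}\e_0^2).
\]

By construction, $Z_k$ is an entire function of finitely many Fourier coefficients of $v$ and of functions $T[b]$ with $b\in\cS_2^*\cup\cS_3^*$, and it depends continuously on $\mu$. These coefficients are bounded and continuous on $B_R$, and holomorphic for fixed $\mu$. A translation of $u$ by $x_0$ multiplies every term of $Z_k$ by $e^{ikx_0}$. This gives (i). If $\al=\be$, then $v=U$, and (iii) follows from
\[
\|T_b(v,\dots,v,f)\|_1\lesssim(1+\|v\|_4^2)\|(1+\p)^{-3}f\|_2,
\]
which is a consequence of Lemma \ref{lem_div} (i).

It remains to show $\ti\omega_k=\omega_k$. Restrict \eqref{pre} to trigonometric polynomials with mean zero, for which $\nu_k=k^5$, and expand at $u=0$. The quadratic and cubic terms must vanish. The quadratic part of $Z_k$ therefore has the multiplier $-Q/\Omega$. The cubic part of $Z_k$ does not contribute to the monomials $\ha u(k)\ha u(j)\ha u(-j)$, on which $\Omega=0$. Hence these monomials have the same coefficients in $\ti\omega_k\ha u(k)$ and in
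\[
\sum_{k_{123}=k}\Big(10\ga k+2\frac Q\Omega(k_1,k_{23})Q(k_2,k_3)\Big)\ha u(k_1)\ha u(k_2)\ha u(k_3),
\]
where the second term is omitted when $k_{23}=0$. With $E=k^2+kj+j^2$, we compute
\[
\frac Q\Omega(-j,k+j)\,Q(j,k)=\frac15\Big(-\frac{\be^2E}{4j}+\frac{\be\de j}2+\frac{\de^2jk(k+j)}E\Big)=:\Lambda(j).
\]
Thus, for $j\ne0,\pm k$,
\[
N\Gamma_1(hk,hj)=30\ga k+2\Lambda(j)+2\Lambda(-j)=c_0k+\frac{4\de^2kj^4}{5(k^4+k^2j^2+j^4)}.
\]
As $h$ varies, the points $(hk,hj)$ are dense in $[1,2]\times\R$. So the final formula holds for all $j$, by continuity. For $j=k$ we get
\[
2N\Gamma_1(hk,hk)+N\Gamma_2(hk)=30\ga k+2\Lambda(k).
\]
Hence $N\Gamma_2(hk)=c_1k$ with $c_1=-30\ga+\be^2/10+\be\de/5-4\de^2/15$.
\end{proof}

\section{main estimates}

Fix $R\ge1$ and a dyadic $N_R\ge N_0(10R)$. In this section $v$ denotes the Miura transform for one fixed $h=h_R$, and constants may depend on $h_R$. By \eqref{vlip}, we can choose it so that
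\begin{equation}\label{small}
\|(u-h^{-2}v)-(u'-h^{-2}v')\|_{H^{s_0}}\le\frac1{16}\|u-u'\|_{H^{s_0}}
\end{equation}
for $\|u\|_{H^{s_0}},\|u'\|_{H^{s_0}}\le R$. The dyadic number $N\ge N_R$ is now unrelated to $h$. In both cases (H) and (G), a sequence whose $\ell$ norm is at most $N^{r-1}$ has $\ell^2$ norm at most $N^{-1/2}$.

\begin{lem}\label{lem_FG}
Let $u,u'$ be smooth and real, with $\|u\|_2,\|u'\|_2\le R$.

(i) If $\av u=\av{u'}$ and $A=1+\|u\|_S+\|u'\|_S$, then
\begin{align*}
\|F(u)-F(u')\|_\ell&\lesssim N^{-1}\|u-u'\|_2,\\
\|G(u)-G(u')\|_\ell&\lesssim N^{r-1}\big(A^4\|u-u'\|_2+A^3\|u-u'\|_S\big).
\end{align*}

(ii) If $s\ge3/8$, then $\|F(u)\|_{\ell^2}+\|G(u)\|_{\ell^2}\le C(s,\|u\|_{H^s})N^{-s-1/16}$.
\end{lem}

\begin{proof}
(i) Let $w\in\C$ be at distance at most $(\|u-u'\|_2+\|u-u'\|_S/A)^{-1}$ from $[0,1]$. Then $u'+w(u-u')$ has $L^2$ norm at most $2R$ and $S$ norm at most $2A$. Cauchy's inequality in $w$ and Proposition \ref{prop_NF} give the estimate for $G$. For $F$ we use the radius $\|u-u'\|_2^{-1}$.

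(ii) Put $M=N^{1-1/(16s)}$, and let $u_M$ be the part of $u$ with frequencies $|j|\le M$. The identity $G_k(u_M(\cdot+x_0))=e^{ikx_0}G_k(u_M)$ extends holomorphically to $|\operatorname{Im}x_0|\le1/M$, because such translations multiply Sobolev norms by at most $e$. Taking $x_0=-i/M$, we get $\|G(u_M)\|_{\ell^2}\le Ce^{-N/M}$. By (i) and $H^{3/8}\subset S$,
\[
\|G(u)-G(u_M)\|_{\ell^2}\le CN^{-1/2}M^{3/8-s}\le CN^{-s-1/16}.
\]
The same proof applies to $F$.
\end{proof}

By (i) and the continuity in the mean, $G_k$ extends continuously to the real functions $u\in S$ with $\|u\|_2\le R$. The estimates and the behaviour under translations are preserved.

\begin{defn}
For $T\le1$, let $\cA(R,T)$ be the set of real $u\in C([-T,T]:H^{s_0})\cap L^4_TS$ with constant mean and $\|u\|_{L^\infty_TH^{s_0}}\le R$ which satisfy, in the sense of distributions,
\begin{align}
(\p_t+\p_x^5)v&=h^{-5}\cN(v),\label{A1}\\
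\p_tZ_k(u)+i\omega_k(u)Z_k(u)&=G_k(u)\qquad(k\ge N_R).\label{A2}
\end{align}
\end{defn}

Every smooth solution of \eqref{eq} with $\|u\|_{L^\infty_TH^{s_0}}\le R$ belongs to $\cA(R,T)$. The theorems will follow from the next proposition.

\begin{prop}\label{prop_main}
(i) $\cA(R,T)$ is closed in $C([-T,T]:H^{s_0})$.

(ii) If $u\in\cA(R,T)$, $s\ge0$ and $N\ge N_R$, then
\[
\sup_{|t|\le T}\big\|\,|\ha u(t,k)|-|\ha u(0,k)|\,\big\|_{\ell^2}\le CN^{-s-1/16}.
\]
The constant depends only on $R$ if $s\le3/8$, and also on $s$ and $\|u\|_{L^\infty_TH^s}$ otherwise.

(iii) If $u,u'\in\cA(R,T)$ and $u(0)=u'(0)$, then $u=u'$.
\end{prop}

Its proof needs one more lemma. As in \cite{KT} and \cite{Mc}, we use the translation
\begin{equation}\label{trans}
\ti u(t,x)=u\Big(t,x+c_0\int_0^t\|u(t')\|_2^2\,dt'\Big).
\end{equation}

\begin{lem}\label{lem_S}
Let $u,u'\in\cA(R,T)$ and $\Delta=\|u-u'\|_{L^\infty_TH^{s_0}}$. Then
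\begin{gather}
\|u\|_{L^4_TS}\lesssim1,\qquad\|u-u'\|_{L^4_TS}\lesssim\Delta,\label{S1}\\
\|\p_t\ha v(k)\|_{L^2_T}\le C_k,\qquad\|\p_t(\ha v-\ha v')(k)\|_{L^2_T}\le C_k\Delta\qquad(k\in\Z).\label{S2}
\end{gather}
The same holds when $u,u'$ are replaced everywhere by $\ti u,\ti u'$.
\end{lem}

\begin{proof}
We have $|\ha{fg}(k)|\lesssim(1+|k|)^{-s_0}\|f\|_{H^{s_0}}\|g\|_{H^{s_0}}$ and $\|p\|_{H^1}\lesssim\|v\|_2$. We use these bounds for $\cN_3$, which is at most quadratic in $v$, and we estimate $\cN_0,\cN_1,\cN_2$ in $L^1$. This gives
\begin{equation}\label{Nlip}
\|\cN(v)-\cN(v')\|_*\lesssim(1+\|v\|_4^2+\|v'\|_4^2)\|v-v'\|_{H^{s_0}}.
\end{equation}
With $v'=0$, \eqref{str1} yields $\|v\|_{L^4_TL^4}^4\lesssim1+\|v\|_{L^4_TL^4}^2$. Hence $\|v\|_{L^4_TL^4}\lesssim1$. Now \eqref{A1} and \eqref{Nlip} give \eqref{S2}, and \eqref{str2} gives \eqref{S1} for $v$ and $v-v'$. We return to $u$ by \eqref{miura} and $H^1\subset S$.

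The translation \eqref{trans} adds $c_0\|\ti u\|_2^2\p_x\ti v$ to the right-hand side of \eqref{A1}. This term also satisfies \eqref{Nlip}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
(i) By \eqref{S1}, a sequence in $\cA(R,T)$ which converges in $C([-T,T]:H^{s_0})$ also converges in $L^4_TS$. We pass to the limit in \eqref{A1} by \eqref{Nlip}. In \eqref{A2} we use the continuity of $Z_k,\omega_k,G_k$ and the bound $|G_k|\lesssim\|u\|_S^4$.

(ii) Since $\omega_k$ is real for real $u$, \eqref{A2} implies
\[
\big||\ha u(t,k)|-|\ha u(0,k)|\big|\le|F_k(u(t))|+|F_k(u(0))|+\int_{-T}^T|G_k(u)|\,dt'.
\]
The right-hand side is $\lesssim N^{-1/2}$ in $\ell^2$ by Proposition \ref{prop_NF} and \eqref{S1}. This suffices for $s\le3/8$. For larger $s$ we use Lemma \ref{lem_FG} (ii).

(iii) The translation \eqref{trans} preserves $\|u(t)\|_2$, so it is enough to prove $\ti u=\ti u'$. We drop the tildes. Then \eqref{A2} holds with the term $c_0$ deleted from \eqref{omega}. We write $Z',G',\omega'$ for the quantities attached to $u'$. By Proposition \ref{prop_NF} and Lemmas \ref{lem_FG} and \ref{lem_S},
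\begin{gather*}
\|Z\|_{L^\infty_T\ell^2}\lesssim N^{-s_0},\qquad\|Z-Z'\|_{L^\infty_T\ell^2}\lesssim N^{-s_0}\Delta,\\
\|G\|_{L^1_T\ell}\lesssim N^{r-1},\qquad\|G-G'\|_{L^1_T\ell}\lesssim N^{r-1}\Delta,
\end{gather*}
and $Z',G'$ obey the same bounds as $Z,G$. Since the initial data agree,
\[
|Z_k(t)|^2-|Z_k'(t)|^2=2\operatorname{Re}\int_0^t\big(\overline{Z_k}G_k-\overline{Z_k'}G_k'\big)\,dt'.
\]
This is $\lesssim N^{-1}\Delta$ in $\ell^\infty$ in case (H), and in $\ell^1$ in case (G). In case (G), $\ha u=Z-F$ and the estimates for $F$ also give $\||\ha u|^2-|\ha u'|^2\|_{\ell^1}\lesssim N^{-1}\Delta$. Recall that $\de=0$ in case (H), and that $\av u=\av{u'}$. In both cases we conclude that
\[
|\omega_k-\omega_k'|\lesssim\Delta+\de^2\sum_{N\ge N_R}k\min\{1,(N/k)^4\}N^{-1}\Delta\lesssim\Delta,
\]
uniformly in $k\ge N_R$. We subtract the two equations \eqref{A2} and use again that $\omega_k$ is real. This gives
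\[
|Z_k(t)-Z_k'(t)|\lesssim\int_{-T}^T\big(\Delta|Z_k'|+|G_k-G_k'|\big)\,dt'.
\]
Let $N_1\ge N_R$ be dyadic. It follows that the frequencies $|k|\ge N_1$ contribute at most $C(T+N_1^{s_0-1/2})\Delta$ to $\|u(t)-u'(t)\|_{H^{s_0}}$. By \eqref{small} and \eqref{S2}, the other frequencies contribute at most $(1/16+C(N_1)T^{1/2})\Delta$. We take $N_1$ large and then $T$ small, in terms of $R$ only, and obtain $\Delta=0$. Finitely many repetitions cover the whole interval.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

The existence of smooth solutions is taken from the following result.

\begin{prop}[{\cite[Theorem 1.1]{KT}}]\label{prop_KT}
For $s\ge1$ and $\vp\in H^s(\T)$, problem \eqref{eq} has exactly one solution in $C([-T,T]:H^s(\T))$, for some $T>0$ depending only on $\|\vp\|_{H^s}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm3} (i)]
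For Theorem \ref{thm1} we use case (G) with $s_0<s$, and for Theorem \ref{thm3} we use case (H). After enlarging $R$, we may assume that all data satisfy $\|\vp\|_{H^{s_0}}\le R/4$.

We first prove a priori bounds. Let $\vp\in C^\infty$, and suppose that the smooth solution satisfies $\|u\|_{L^\infty_TH^{s_0}}\le R$. We use Proposition \ref{prop_main} (ii) for $|k|\ge N_1$, and \eqref{small} and \eqref{S2} for $|k|<N_1$. This gives
\[
\|u\|_{L^\infty_TH^{s_0}}\le\Big(\frac R4+CN_1^{-1/16}\Big)+\Big(\frac R4+\frac R8+C(N_1)T^{1/2}\Big)\le\frac{3R}4,
\]
provided that $N_1$ is large and $T\le T(R)$. By continuity in time, this bound holds on every symmetric subinterval of $[-T(R),T(R)]$ on which the smooth solution exists. By Proposition \ref{prop_main} (ii), a bound for $u$ in $L^\infty_TH^{s'}$ and a bound for $\vp$ in $H^{s''}$ give a bound for $u$ in $L^\infty_TH^{s''}$ whenever $s''\le s'+1/32$. By induction,
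\[
\|u\|_{L^\infty_TH^{s'}}\le C(R,s',\|\vp\|_{H^{s'}})\qquad\text{for all }s'\ge s_0.
\]
By Proposition \ref{prop_KT}, the solution exists and is smooth on $[-T,T]$ with $T=T(R)$.

Next, let $\vp_n\in C^\infty$ converge to $\vp$ in $H^s$, and let $u_n$ be the solutions. By Proposition \ref{prop_main} (ii), the tails of $u_n(t)$ in $H^s$ are small uniformly in $n$ and $t$. So all the $u_n(t)$ lie in one compact subset of $H^s$. On this set the Miura transform is continuous and injective, and hence it is a homeomorphism onto its image for the topology of convergence of each Fourier coefficient. Thus \eqref{S2} shows that the $u_n$ are equicontinuous in time with values in $H^s$. By the Arzel\`a--Ascoli theorem, $\{u_n\}$ is precompact in $C([-T,T]:H^s)$. By Proposition \ref{prop_main} (i) and (iii), its only limit point is the unique element $u$ of $\cA(R,T)$ with $u(0)=\vp$. Therefore $u_n\to u$. Since this holds for every approximating sequence, the map $\vp\mapsto u$ is continuous.

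In case (H), $T$ depends only on a bound for the $L^2$ norm. Smooth solutions satisfy $\frac d{dt}\av{u^2}=2\de\av{(\p_xu)^3}=0$. Iteration proves Theorem \ref{thm3} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
When $\al=\be$, we have
\[
X(u)=-\p_x^5u-\frac\be2\p_x^3(u^2)-10\ga\p_x(u^3).
\]
Since $H^{1/6}\subset L^3$, a limit of smooth solutions in $C([-T,T]:H^{1/6})$ is a solution in the sense of distributions.

Conversely, let $u\in C([-T,T]:H^{1/6})$ be any solution. We use case (G). By Proposition \ref{prop_main} (iii), it suffices to show that $u\in\cA(R,T)$ for large $R$ when $T\le1$. The mean of $u$ is constant. Since $v=h^2u$, \eqref{A1} is the equation itself. The norm $\|(\p_t+\p_x^5)u\|_*$ is bounded, so that $u\in L^4_TS$ by Lemma \ref{lem_str}.

Denote the Fej\'er means of a function $f$ by $f_n$. Then $u_n\to u$ in $C([-T,T]:H^{1/6})\cap L^4_TS$, and
\[
e_n:=\p_tu_n-X(u_n)=-\frac\be2\p_x^3\big((u^2)_n-u_n^2\big)-10\ga\p_x\big((u^3)_n-u_n^3\big)
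\]
tends to $0$ in $L^2_TH^{-3}$. By the definition of $G_k$,
\[
\p_tZ_k(u_n)+i\omega_k(u_n)Z_k(u_n)=G_k(u_n)+dZ_k(u_n)[e_n].
\]
The last term tends to $0$ in $L^1_T$ by Proposition \ref{prop_NF} (iii). In the limit we obtain \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (ii)]
We use the jump of the $L^2$ norm under weak limits, as Molinet \cite{Mo} did for the modified KdV equation (see \cite{KM} for the integrable fifth order equation). By assumption $c_0\ne0$. Let $k$ be large and $n>k$, and put
\[
\vp=2\cos kx,\qquad\vp_n=\vp+2\cos nx.
\]
The corresponding solutions $u$ and $u_n$ belong to $\cA(2,1)$ in case (H), with $\|u(t)\|_2^2=2$ and $\|u_n(t)\|_2^2=4$. Let $w$ be either of them. By Proposition \ref{prop_NF}, \eqref{A2} and \eqref{S1}, we have $\big||Z_k(w(t))|^2-1\big|\lesssim1/k$ for $|t|\le1$. Using \eqref{omega} and \eqref{A2} once more, we get
\[
\Big|\ha w(t,k)-e^{-it(k^5+c_1k+c_0k\|w\|_2^2)}\Big|\lesssim\frac1k+|t|,
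\]
uniformly in $k$ and $n$. At the time $t_k=\pi/(2|c_0|k)$, the exponentials for $u$ and $u_n$ are opposite. Hence $|\ha u_n(t_k,k)-\ha u(t_k,k)|\ge1$ for all $n>k$, if $k$ is large. On the other hand, $\vp_n\to\vp$ in $H^s$ as $n\to\infty$, because $s<0$. Thus the solution map is discontinuous at $\vp$. Since $t_k\to0$ and $\|\vp\|_{H^s}\to0$ as $k\to\infty$, this happens for every $R>0$ and $T>0$.
\end{proof}

\end{document}
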